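\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{deff}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\npa}{\par\vskip3mm\refstepcounter{theorem}\noindent
{\bf \thetheorem}\;\;}
\newcommand{\proof}{\par\vskip2mm\noindent{\bf Proof.}~}

\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cU}{{\cal U}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\pt}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\gf}{\varphi}
\newcommand{\ch}{\mathrm{char}}

\begin{document}

\begin{center}
{\bf\Large Characteristic classes of Q-bundles\\[1mm] from the chain rule}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
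\end{center}

\vskip3mm

{\small\noindent{\bf Abstract:} Kotov and Strobl extended the Chern-Weil
homomorphism to fiber bundles of differential graded manifolds: a gauge
field maps the cohomology of basic forms on the fiber to the cohomology of
the base, and homotopic gauge fields give the same map. We give a short
proof of this theorem. Basic forms are glued to vertical forms on the total
space before any gauge field is chosen. A gauge field then acts on vertical
forms by a substitution, and both the chain property and homotopy invariance
follow from the chain rule for this substitution. The second step does not
use local triviality of the Q-structure, so it also applies to Lecomte's
classes of Lie algebra extensions.}

\section{Introduction}

\npa Q-manifolds, that is, graded manifolds with a vector field $Q$ of
degree one such that $Q^2=0$, allow one to treat ordinary and higher gauge
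theories in one language. Two examples to keep in mind are the following.

\vskip2mm\noindent (1) For a manifold $M$, the functions on $T[1]M$ are the
differential forms on $M$, and $Q$ is the exterior derivative.

\vskip2mm\noindent (2) For a Lie algebra $\g$, the functions on $\g[1]$ are
the cochains of $\g$, and $Q$ is the Chevalley-Eilenberg differential.

\vskip2mm\noindent A degree preserving map is a Q-morphism if its pull-back
intertwines the two differentials. Degree preserving maps $T[1]M\to\g[1]$
are connections in a trivial principal bundle over $M$, and the Q-morphisms
among them are the flat ones.

\npa Kotov and Strobl \cite{KS} globalized this picture by introducing
Q-bundles $\pi\colon\cM\to\cN$, whose charts $\cU_i\times\cF$ are glued by
gauge transformations coming from an algebra $\cG$ of vector fields on the
fiber $\cF$. A degree preserving section is called a gauge field. Their main
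result, Theorem 3.10 of \cite{KS}, attaches to each gauge field a map from
the cohomology of $\cG$-basic forms on $\cF$ to the cohomology of $\cN$, and
states that this map is a homotopy invariant. We reprove it in full as
Theorem \ref{main} below.

\npa The proof in \cite{KS} has four steps. The field strength of a gauge
field is turned into a map $f\colon\cN\to T[1]\cM$, which is shown to be a
Q-morphism. The variation of $f^*$ under an infinitesimal gauge
transformation is computed. That variation is expanded by Cartan's formula
and shown to vanish on basic forms, because the field strength is vertical.
Finally, the construction is applied to a new bundle over
$\cN\times T[1][0,1]$ to obtain homotopy invariance.

Two observations shorten this. First, gluing does not involve the gauge
field. On vertical forms the Lie derivative along a vertical vector field is
linear over the base, and then one commutator shows that the transition maps
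fix every basic form. This replaces the second and third steps. Second, in
suitable coordinates a vertical form is a function $\sigma(y,q,p)$, and a
gauge field $q=A$ sends it to $\sigma(y,A,Q_\cN A)$. Differentiating this
expression along $Q_\cN$ gives the chain property, and differentiating it
along a homotopy gives the transgression formula. This replaces the first
and fourth steps. No gauge variation of a field, no Cartan formula and no
auxiliary bundle are needed. The field strength appears only at the end, to
identify the map obtained with that of \cite{KS}.

\npa The tools are known; what we contribute is the shorter argument.
Vertical forms occur in paragraph 4.8 of \cite{KS}, where the map from basic
to vertical forms is deduced from the gauge invariance lemma of that paper.
Here it is constructed directly and comes first. Vertical forms are also
standard in the theory of gauge PDEs \cite{Grigoriev}. The closest later
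treatment known to us is section 2 of \cite{BGS}. It obtains the chain
property by conjugating with $\exp(\iota_Q)$, as in Lemma 3.5 of \cite{KS},
notes that $f^*$ descends to vertical forms, and uses Cartan's formula to
vary the associated action functionals. Our coordinates are a relative
version of the free generators of the Weil algebra, which go back to Cartan
\cite{Cartan}; for Q-manifolds see \cite{FRS}. The operator $K_t$ below is
the analogue of the homotopy derivation used for ordinary connections,
cf.~\cite{MSZ}.

\npa As in \cite{KS}, graded manifolds are non-negatively graded, and forms
carry the total degree, so that $|\md h|=|h|+1$. Brackets are graded
commutators, partial derivatives act from the left, and repeated indices are
summed. Functions and forms are treated as sheaves. We assume only the
elementary calculus on graded manifolds (coordinates, the chain rule, flows),
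cf.~\cite{Leites}. No result of \cite{KS} is used.

\npa Section 2 collects the definitions. Section 3 contains the theorem and
its proof. In section 4 we specialize the formulas to the classes of
Chern-Weil and of Lecomte.

\section{Q-bundles and vertical forms}

\npa Let $(\cM,Q)$ be a Q-manifold. The Lie derivative $\cL_X$ along a vector
field $X$ is the unique derivation of $\Omega(\cM)$ that extends $X$ and
satisfies $[\md,\cL_X]=0$. Uniqueness gives $[\cL_X,\cL_Y]=\cL_{[X,Y]}$.
Hence the total differential $D:=\md+\cL_Q$, written $Q_{T\cM}$ in
\cite{KS}, obeys
\begin{equation}\label{comm}
D^2=0\,,\qquad [D,\cL_Y]=\cL_{[Q,Y]}\,.
\end{equation}
Pull-backs by Q-morphisms commute with $D$. The flow $\Psi_s$ of a vector
field $X$ of degree zero satisfies $\pt_s\Psi_s^*=\Psi_s^*\cL_X$.

\npa We recall the two notions from \cite{KS} that enter the theorem. Fix a
Q-manifold $(\cF,Q_\cF)$ and a holonomy algebra $\cG$, i.e.~a graded Lie
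algebra of vector fields of negative degree on $\cF$ which is closed under
the derived bracket $[[\e,Q_\cF],\e']$.

\begin{deff}
The algebra $\Omega(\cF)_\cG$ of basic forms consists of all
$\omega\in\Omega(\cF)$ such that $\cL_\e\,\omega=0$ and
$\cL_{[Q_\cF,\e]}\,\omega=0$ for all $\e\in\cG$.
\end{deff}

\noindent By (\ref{comm}), this says that every $\cL_\e$ annihilates both
$\omega$ and $D\omega$. Since $D^2=0$, basic forms are a subcomplex.

For a Q-manifold $\cU$, equip $\cU\times\cF$ with $Q=Q_\cU+Q_\cF$. Let $\cG'$
be the space of vector fields $[Q,Y]$, where $Y$ has degree $-1$ and is a
$\cG$-valued function on $\cU$:
\begin{equation}\label{Y}
Y=b^k\e_k\,,\qquad b^k\in C^\infty(\cU)\,,\quad \e_k\in\cG\,.
\end{equation}
Both $Y$ and $[Q,Y]$ are vertical. The flows of elements of $\cG'$ generate
the group $\exp(\cG')$.\footnote{One may also admit time-dependent $Y$, and
smooth $\cG$-valued functions that are not finite sums. Lemma \ref{glue} and
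its proof remain valid, since the coordinates of $\cU$ enter the action of
$\cL_Y$ on vertical forms only as parameters.}

\begin{deff}\label{bundle}
A Q-morphism $\pi\colon\cM\to\cN$ is a Q-bundle with fiber $\cF$ and holonomy
algebra $\cG$ if it comes with an open cover $\{\cU_i\}$ of $\cN$ and
Q-isomorphisms $\tau_i\colon\pi^{-1}(\cU_i)\to\cU_i\times\cF$ over $\cU_i$,
such that $\tau_i\tau_j^{-1}\in\exp(\cG')$ over $\cU_i\cap\cU_j$.

A gauge field is a degree preserving section $\gf$ of $\pi$. A homotopy is a
smooth family $\gf_t$ of gauge fields, i.e.~a degree preserving map
$\cN\times[0,1]\to\cM$ over $\cN$.
\end{deff}

\npa Let $\pi\colon\cM\to\cN$ be any Q-morphism which is a fiber bundle of
graded manifolds. We regard functions on $\cN$ as functions on $\cM$. The
algebra of \emph{vertical forms} is $\Omega_\pi:=\Omega(\cM)/\cI$, where the
ideal $\cI$ is generated by all $\md b$ with $b\in C^\infty(\cN)$. If $y^a$
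are coordinates on the base and $q^\alpha$ coordinates along the fiber,
vertical forms are polynomials in the $\md q^\alpha$ whose coefficients are
functions of $(y,q)$.

The ideal $\cI$ is preserved by $\md$ and by pull-backs along maps over
$\cN$. As $\cL_X\md b=\pm\,\md(Xb)$, it is also preserved by $\cL_X$ whenever
$X$ projects to $\cN$, in particular for $X=Q$ and for vertical $X$. So all
these operators act on $\Omega_\pi$, with the same relations as before.
There is one additional relation: for vertical $X$ and $b\in C^\infty(\cN)$,
\begin{equation}\label{linear}
\cL_{bX}=b\,\cL_X\qquad\mbox{on }\Omega_\pi\,.
\end{equation}
Indeed, $b\,\cL_X$ is a derivation extending $bX$, and it graded-commutes
with $\md$ because $\md b=0$.

\section{Gauge fields and the characteristic map}

\npa In the charts of Definition \ref{bundle}, a gauge field $\gf$ is a
collection of maps $\gf_i\colon\cU_i\to\cF$. Their field strengths are the
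operators $F_i:=Q_\cN\gf_i^*-\gf_i^*Q_\cF$ on $C^\infty(\cF)$.

\begin{theorem}[Kotov-Strobl]\label{main}
Let $\pi\colon\cM\to\cN$ be a Q-bundle with fiber $\cF$ and holonomy algebra
$\cG$. Every gauge field $\gf$ defines a morphism of differential graded
algebras $\ch_\gf\colon\Omega(\cF)_\cG\to C^\infty(\cN)$, given over $\cU_i$
by the substitution
\begin{equation}\label{subst}
h\mapsto\gf_i^*h\,,\qquad \md h\mapsto F_i(h)\,,\qquad h\in C^\infty(\cF)\,.
\end{equation}
The induced maps
\[
H^n(\Omega(\cF)_\cG,D)\to H^n(C^\infty(\cN),Q_\cN)
\]
are the same for homotopic gauge fields.
\end{theorem}

\noindent We obtain $\ch_\gf$ as a composition
$\Omega(\cF)_\cG\to\Omega_\pi\to C^\infty(\cN)$. The first arrow does not
depend on $\gf$, and the second does not depend on $\cG$. A form on $\cF$ and
the vertical form on $\cU\times\cF$ obtained from it by pull-back will be
denoted by the same letter. This is compatible with $D$, the projection to
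$\cF$ being a Q-morphism.

\begin{lemma}\label{glue}
For basic $\omega$, the forms $\tau_i^*\omega$ are the restrictions of one
vertical form $\bar\omega$ on $\cM$. The map $\omega\mapsto\bar\omega$ is a
morphism of differential graded algebras.
\end{lemma}

\proof Let $Y$ be as in (\ref{Y}). By (\ref{linear}), $\cL_Y=b^k\cL_{\e_k}$
annihilates all basic forms, in particular $\omega$ and $D\omega$. Thus
\[
\cL_{[Q,Y]}\,\omega=D\cL_Y\omega+\cL_YD\omega=0\,.
\]
So $\omega$ is fixed by the flow of $[Q,Y]$, hence by $\tau_i\tau_j^{-1}$,
which means that $\tau_i^*\omega=\tau_j^*\omega$ on overlaps. Each $\tau_i^*$
respects products and $D$. $\square$

\begin{lemma}\label{eval}
Let $\pi\colon\cM\to\cN$ be a Q-morphism which is a fiber bundle of graded
manifolds, and $\gf_t$ a smooth family of degree preserving sections. There
are unique maps $\chi_t,K_t\colon\Omega_\pi\to C^\infty(\cN)$, smooth in $t$,
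with the following properties, where $h$ is any function on $\cM$.

\vskip1mm\noindent {\rm (a)} $\chi_t$ is a morphism of graded algebras,
$\chi_th=\gf_t^*h$, and $Q_\cN\chi_t=\chi_tD$.

\vskip1mm\noindent {\rm (b)} $K_t$ is a derivation of degree $-1$ along
$\chi_t$,\footnote{That is,
$K_t(\sigma\sigma')=K_t(\sigma)\chi_t(\sigma')
+(-1)^{|\sigma|}\chi_t(\sigma)K_t(\sigma')$.} $K_th=0$, and
$\pt_t\chi_t=Q_\cN K_t+K_tD$.
\end{lemma}

\proof The conditions force $\chi_tDh=Q_\cN\gf_t^*h$ and
$K_tDh=\pt_t\gf_t^*h$. Since $\md h=Dh-Qh$, the elements $h$ and $Dh$ locally
generate $\Omega_\pi$. This proves uniqueness, also over open subsets.
Local solutions therefore glue, and it suffices to find them in one chart
$(y,q)$, over the open part of $\cN\times[0,1]$ that is mapped into it.

Replace the generators $\md q^\alpha$ by
$p^\alpha:=Dq^\alpha=\md q^\alpha+Q(q^\alpha)$. Vertical forms become
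functions $\sigma(y,q,p)$, polynomial in $p$. From $Dy^a=Q_\cN y^a$ and
$Dp^\alpha=0$ we get
\begin{equation}\label{D}
D=Q_\cN+p^\alpha\frac{\pt}{\pt q^\alpha}\,,\qquad\mbox{hence}\qquad
\frac{\pt}{\pt p^\alpha}\,D+(-1)^{|q^\alpha|}D\,\frac{\pt}{\pt p^\alpha}
=\frac{\pt}{\pt q^\alpha}\,.
\end{equation}
Write $A^\alpha:=\gf_t^*q^\alpha$ and $\dot A^\alpha:=\pt_tA^\alpha$, and
define
\begin{equation}\label{def}
\chi_t\sigma:=\sigma(y,A,Q_\cN A)\,,\qquad
K_t\sigma:=\dot A^\alpha\,\chi_t\frac{\pt\sigma}{\pt p^\alpha}\,.
\end{equation}
Then $\chi_t$ is a morphism of graded algebras, and $K_t$ is a derivation of
degree $-1$ along it that vanishes on functions. As $\gf_t$ is a section,
$\chi_th=h(y,A)=\gf_t^*h$. The chain rule for $Q_\cN$, together with
$Q_\cN^2A=0$, gives
\[
Q_\cN\chi_t\sigma=\chi_t(Q_\cN\sigma)
+(Q_\cN A^\alpha)\,\chi_t\frac{\pt\sigma}{\pt q^\alpha}=\chi_tD\sigma\,,
\]
which is (a). Using this, then (\ref{D}), and then the chain rule for $\pt_t$,
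we find
\begin{align*}
(Q_\cN K_t+K_tD)\,\sigma
&=(Q_\cN\dot A^\alpha)\,\chi_t\frac{\pt\sigma}{\pt p^\alpha}
+\dot A^\alpha\,\chi_t\Big((-1)^{|q^\alpha|}D\frac{\pt\sigma}{\pt p^\alpha}
+\frac{\pt (D\sigma)}{\pt p^\alpha}\Big)\\
&=(Q_\cN\dot A^\alpha)\,\chi_t\frac{\pt\sigma}{\pt p^\alpha}
+\dot A^\alpha\,\chi_t\frac{\pt\sigma}{\pt q^\alpha}
\;=\;\pt_t\chi_t\sigma\,,
\end{align*}
which is (b). $\square$

\vskip4mm\noindent{\bf Proof of Theorem \ref{main}}

\vskip2mm\noindent Let $\chi$ be the map of Lemma \ref{eval}(a) for the
constant family $\gf$, and put $\ch_\gf(\omega):=\chi\bar\omega$. By the two
lemmas this is a morphism of differential graded algebras. Over $\cU_i$ it is
the restriction of the chain map $\chi\tau_i^*$ to basic forms. This map
sends $h\in C^\infty(\cF)$ to $\gf_i^*h$, and so it sends
$\md h=Dh-Q_\cF h$ to $F_i(h)$, in agreement with (\ref{subst}). For a
homotopy $\gf_t$ and a basic form with $D\omega=0$, integrating Lemma
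\ref{eval}(b) yields
\begin{equation}\label{trans}
\ch_{\gf_1}(\omega)-\ch_{\gf_0}(\omega)
=Q_\cN\int_0^1K_t\bar\omega\;\md t\,.
\end{equation}
Thus the two cocycles are cohomologous. $\square$

\npa The primitive in (\ref{trans}) is explicit. At fixed $(y,q)$,
differentiating in $p^\alpha$ is the same as differentiating in
$\md q^\alpha$. So $K_t$ replaces one factor $\md q^\alpha$ at a time by
$\dot A^\alpha$ and evaluates the rest by (\ref{subst}). This is the
transgression $\beta(t)$ of \cite{KS}. In physical terms, $\chi_t\sigma$ is a
first order Lagrangian for the fields $A^\alpha$, and Lemma \ref{eval}(b) is
its first variation, with boundary term $Q_\cN K_t\sigma$ and Euler-Lagrange
term $K_tD\sigma$.

\section{Two applications}

\npa Take $\cN=T[1]M$ and $\cF=\g[1]$, with coordinates $\xi^a$ and
$Q_\cF\xi^a=-\frac12C^a_{bc}\xi^b\xi^c$, and let $\cG$ be spanned by the
$\pt/\pt\xi^a$. The forms annihilated by all $\cL_\e$ are the polynomials
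$P(\md\xi)$. Since
\begin{equation}\label{coad}
D\,\md\xi^a=-C^a_{bc}\,\xi^b\,\md\xi^c\,,
\end{equation}
such a form is basic exactly when $P$ is $\g$-invariant, and it is then
closed. The substitution (\ref{subst}) sends $\md\xi$ to the curvature
$F=\md A+\frac12[A,A]$. Viewing $P$ as a symmetric $k$-linear form, we recover
from (\ref{trans}) the Chern-Weil formula
\[
P(F_1,\ldots,F_1)-P(F_0,\ldots,F_0)
=k\;\md\int_0^1P(\dot A_t,F_t,\ldots,F_t)\,\md t\,.
\]

\npa An exact sequence of Lie algebras $0\to\h\to\g\to\g_0\to0$ gives a
Q-morphism $\pi\colon\g[1]\to\g_0[1]$. In general it is not a Q-bundle in the
sense of Definition \ref{bundle}, but Lemma \ref{eval} applies to it. Here
$\Omega_\pi=\Lambda(\g^*)\otimes S(\h^*)$, the second factor being generated
by the $\md q^\alpha$. By (\ref{coad}), a $\g$-invariant polynomial $P$ of
degree $k$ on $\h$ defines a $D$-closed vertical form $P(\md q)$. The sections
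of $\pi$ are the linear splittings of the sequence, and any two of them are
joined by a segment. Hence $\chi(P(\md q))$, which is $P$ evaluated on the
curvature of a splitting, has a class in $H^{2k}(\g_0)$ that is independent
of the splitting. This is Lecomte's class with trivial coefficients
\cite{Lecomte}, identified in these terms in paragraph 4.8 of \cite{KS}; see
\cite{HO} for an extension to $L_\infty$-algebras. Its independence of the
splitting and the homotopy invariance in Theorem \ref{main} are thus
instances of the same identity.

\begin{thebibliography}{9}

\bibitem{BGS} T.~Basile, M.~Grigoriev, E.~Skvortsov, \emph{Multisymplectic
AKSZ sigma models}, arXiv:2601.16785.

\bibitem{Cartan} H.~Cartan, \emph{Notions d'alg\`ebre diff\'erentielle;
application aux groupes de Lie et aux vari\'et\'es o\`u op\`ere un groupe de
Lie}, Colloque de topologie (espaces fibr\'es), Bruxelles, 1950, 15--27.

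\bibitem{FRS} D.~Fiorenza, C.~L.~Rogers, U.~Schreiber, \emph{A higher
Chern-Weil derivation of AKSZ $\sigma$-models}, arXiv:1108.4378.

\bibitem{Grigoriev} M.~Grigoriev, \emph{Presymplectic gauge PDEs and
Lagrangian BV formalism beyond jet-bundles}, arXiv:2212.11350.

\bibitem{HO} J.~S.~Herrera-Carmona, C.~Ortiz, \emph{The Chern-Weil-Lecomte
characteristic map for $L_\infty$-algebras}, arXiv:2306.04465.

\bibitem{KS} A.~Kotov, T.~Strobl, \emph{Characteristic classes associated to
Q-bundles}, Int. J. Geom. Methods Mod. Phys. {\bf 12} (2015), 1550006;
arXiv:0711.4106. Numbering refers to the arXiv version.

\bibitem{Lecomte} P.~Lecomte, \emph{Sur la suite exacte canonique associ\'ee
\`a un fibr\'e principal}, Bull. Soc. Math. France {\bf 113} (1985),
259--271.

\bibitem{Leites} D.~A.~Leites, \emph{Introduction to the theory of
supermanifolds}, Russian Math. Surveys {\bf 35} (1980), no.~1, 1--64.

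\bibitem{MSZ} J.~Ma\~nes, R.~Stora, B.~Zumino, \emph{Algebraic study of chiral
anomalies}, Comm. Math. Phys. {\bf 102} (1985), 157--174.

\end{thebibliography}

\end{document}
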